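\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bl}{{\boldsymbol\ell^*}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmean}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
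\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cpd}{c_d}
\newcommand{\epd}{\epsilon_d}
\newcommand{\cvar}{c_{\mathrm v}}
\newcommand{\Id}{\mathrm{Id}}

\title{Doubling the Chance to Explore: A Short Proof of Sample-Efficient Incentivized Exploration with Linear Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Incentivized exploration asks a principal to learn using only recommendations that self-interested agents are willing to follow. For linear bandits on the Euclidean unit ball, Schiffer and Sellke proved that polynomially many rounds suffice to explore every direction, under non-degeneracy conditions on the prior. We give a short, self-contained proof of their theorem. The principal first explores an orthonormal basis on an exponentially unlikely event that is independent of the reward vector. She then repeatedly doubles the probability of having explored. Both stages follow from one separating hyperplane lemma, applied to a threshold test. The proof also lowers the sample complexity and makes the price of incentives additive in the length of the initial phase.
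\end{abstract}

\section{Introduction}

A platform that learns from its users needs some of them to try unfamiliar options. Each user cares only about their own outcome, and will ignore a recommendation that looks worse than an alternative. The platform's one advantage is that it has seen the past and the user has not. How quickly can this advantage be turned into data?

This is the \emph{incentivized exploration} problem of \cite{KMP14,CH18}, in which every recommendation must be \emph{Bayesian incentive-compatible} (BIC). For finitely many actions, \cite{MSS20} showed how to hide a small chance of exploration inside an otherwise good recommendation. For independent actions, \cite{SeS21} made that chance grow exponentially over time, and proved that Thompson sampling is BIC once enough initial data is in hand. Linear bandits were taken up in \cite{Sel23}, which identified a suitable notion of initial data and gave a polytope of actions on which collecting it takes time exponential in the dimension. Schiffer and Sellke \cite{ScS25} then proved that polynomial time suffices on the unit ball.

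Their proof, the only one we know, treats one new direction at a time. It produces an action with a tiny component in that direction, and doubles the component repeatedly using expansions of posterior means under weak signals. An eigenvalue perturbation argument then bounds the number of directions needed. We instead fix the actions and double the \emph{probability} of playing them. The weak-signal estimates and the eigenvalue argument both disappear, and the remaining proofs take about two pages.

\subsection{Our Results}

We use the model of \cite{ScS25}. A vector $\bl\in\R^d$ is drawn from a publicly known prior. In round $t\ge1$ the principal recommends an action $\bA^{(t)}$ in the unit ball and sees
\[
r^{(t)}=\ip{\bA^{(t)}}{\bl}+w_t .
\]
The $w_t$ are independent standard Gaussians, independent also of $\bl$ and of the principal's private randomness.

\begin{definition}\label{def:bic}
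Round $t$ is \emph{BIC} if, almost surely, $\bA^{(t)}$ maximizes $A\mapsto\ip{\E[\bl\mid\bA^{(t)}]}{A}$ over the unit ball. An algorithm is BIC if all its rounds are. It achieves \emph{$\bar\lambda$-spectral exploration} in $T$ rounds if $\sum_{t=1}^T(\bA^{(t)})^{\otimes2}\succeq\bar\lambda\,\Id$.
\end{definition}

\begin{assum}\label{assum}
There are $\cpd,\epd,\cvar,K>0$ such that, for every unit vector $\bv$:
\begin{enumerate}
\item $\Pr(\ip{\bv}{\bl}\ge\cpd)\ge\epd$; \label{it:half}
\item $\mathrm{Var}(\ip{\bv}{\bl})\ge\cvar$; \label{it:var}
\item $\Pr(|\ip{\bv}{\bl}|\ge t)\le2e^{-t^2/K^2}$ for all $t>0$. \label{it:tail}
\end{enumerate}
\end{assum}

Applying Condition~\ref{it:half} to $\pm\bv$ shows that $\epd\le1/2$. In high dimension $\epd$ is often exponentially small, so the number of rounds must depend on it only through its logarithm.

\begin{thm}[Proof in Appendix~\ref{app:main}]\label{thm:main}
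Under Assumption~\ref{assum}, for every $\bar\lambda>0$ there is a BIC algorithm that almost surely achieves $\bar\lambda$-spectral exploration in a non-random number of rounds
\begin{equation}\label{eq:main}
T=O\left(\frac{d}{\cpd^2}\log\frac1{\epd}
+d^2\Big(1+\frac{K^{10}}{\cvar^6}\Big)\log\Big(2+\frac{K}{\cpd\epd}\Big)
+\bar\lambda\,\frac{dK^6}{\cvar^3}\right).
\end{equation}
In particular, $T\le\lceil\bar\lambda\rceil\cdot\mathrm{poly}(d,1/\cvar,1/\cpd,K)\cdot\log(1/\epd)$.
\end{thm}

The last assertion is the main theorem of \cite{ScS25}. That paper treats $K$ as a constant and abbreviates the polynomial as $(d/(\cvar+\cpd))^{O(1)}$. Its precise statement \cite[Theorem 3.4]{ScS25} is polynomial in $1/\cvar$ and $1/\cpd$ separately, as ours is. The abbreviation has to be read this way, since with a literal sum the claim is false (Appendix~\ref{app:form}).

For fixed $\cpd,\cvar,K$ and $\bar\lambda\ge1$, the bound in \cite{ScS25} is of order $\bar\lambda d^{10}\log(1/\epd)$, while \eqref{eq:main} is $O(d^2\log(1/\epd)+d\bar\lambda)$. Taking traces shows that $d\bar\lambda$ rounds are needed even without incentives.

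\paragraph{On the Origins of the Ideas}
From \cite{ScS25} we take the plan of weak exploration followed by amplification, and the rule of recommending a normalized posterior mean. The same paper reaches a new direction by cancelling the posterior mean on the explored subspace, finds the cancelling event by a separating hyperplane (Lemma 2.2 there), and thins that event to make it independent of $\bl$. Our first stage is built on these ideas. Pooling exploration with exploitation is the hidden exploration of \cite{MSS20}, and our growth of the exploration probability is modeled on \cite{SeS21}. A single uniform variable is used to coordinate exploration in \cite{CM19}.

What we add is the arrangement. We find a whole orthonormal basis before amplifying anything, and then amplify all directions together. We also keep the event that supplies data disjoint from the event that explores, so every estimate comes from a non-random design. No result of the cited papers is used in the proofs.

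\subsection{Additional Notation}

Write $\bmean=\E[\bl]$, let $\be_1,\dots,\be_d$ be the standard basis, and let $\cP_S$ be the orthogonal projection onto a subspace $S$. Intervals have positive length, denoted $|I|$. Constants in $O(\cdot)$ are absolute. A unit vector $\ba$ is a \emph{direction} of $\bx$ if $\bx=\norm{\bx}\ba$, so every unit vector is a direction of $\mathbf0$. Any direction of $\bx$ maximizes $\ip{\bx}{\cdot}$ over the unit ball.

\subsection{Outline}

Section~\ref{sec:overview} states two lemmas and explains the two stages. Section~\ref{sec:main} gives the algorithm and its guarantees. Appendices~\ref{app:lemmas}--\ref{app:main} contain the complete proof of Theorem~\ref{thm:main}.

\section{Algorithm and Technical Overview}\label{sec:overview}

\subsection{Algorithm Sketch}

Before the first round, the principal privately draws $U$ uniformly from $(0,1]$, independently of everything else. For an interval $I\subseteq(0,1]$, write $\E_I$ for expectation conditional on $U\in I$. This conditioning does not change the prior, so each interval is a copy of the original problem. The algorithm uses data collected on one interval to justify exploration on another.

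\begin{definition}\label{def:words}
Fix a point in time and an interval $I\subseteq(0,1]$.
\begin{enumerate}
\item A \emph{test} is a $[0,1]$-valued measurable function of what the principal has seen so far, including her private randomness.
\item A non-random action $\ba$ is \emph{available on $I$} if, in every subsequent round, the principal can make a BIC recommendation that equals $\ba$ whenever $U\in I$. To \emph{play $\ba$ on $I$} is to make this recommendation.
\item $I$ has \emph{$\lambda$-explored} a subspace $S$ if there are distinct past rounds $t_i$ and non-random $\ba_i\in S$ such that $\bA^{(t_i)}=\ba_i$ whenever $U\in I$, and $\sum_i\ba_i^{\otimes2}\succeq\lambda\cP_S$.
\end{enumerate}
\end{definition}

The first lemma handles all incentive constraints. It pools an interval $J$ with a data-dependent part of another interval $I$, chosen to steer the posterior mean. Its hypothesis can be checked one direction at a time.

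\begin{lemma}[Proof in Appendix~\ref{app:lemmas}]\label{lem:pool}
Let $I,J$ be disjoint intervals and $\gamma=|J|/|I|$. Let $S$ be a subspace and $\by\in S$. Suppose that for each unit vector $\bv\in S$ some test $f$ satisfies
\[
\E_I[f\ip{\bv}{\bl}]>\ip{\bv}{\by}.
\]
Then there is a non-random $\bx$ with $\cP_S\bx=\by+\gamma\cP_S\bmean$ such that every direction of $\bx$ is available on $J$.
\end{lemma}

The tests will be thresholds of the usual least squares estimate.

\begin{lemma}[Proof in Appendix~\ref{app:lemmas}]\label{lem:ls}
Suppose $I$ has $\lambda$-explored $S$, and let $\bv\in S$ be a unit vector. Then some linear combination $Y$ of past rewards equals $\ip{\bv}{\bl}+\sigma Z$ whenever $U\in I$. Here $0<\sigma\le\lambda^{-1/2}$ is a constant and $Z\sim N(0,1)$ is independent of $(\bl,U)$.
\end{lemma}

\subsection{Initial Exploration}

Suppose $I$ has explored a proper subspace $S$. By Condition~\ref{it:half}, its data can pull the posterior mean a little way in any direction of $S$. If $J$ is much shorter than $I$, this is enough to cancel the prior mean on $S$, and an action orthogonal to $S$ becomes available on $J$. We apply this $d$ times, each time shrinking the explored interval by a fixed factor $p$. At the end, $(0,p^d]$ has explored an orthonormal basis.

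\subsection{Exponential Growth}

Suppose now that $I$ has explored $\R^d$. We no longer try to cancel the prior mean, and only perturb it. The test $1\{Y\ge0\}$ recovers almost all of $\E[\ip{\bv}{\bl}_+]$, which exceeds $\frac12\ip{\bv}{\bmean}$ by $\frac12\E|\ip{\bv}{\bl}|$. This margin does not involve $\epd$. It makes the directions of $\bmean\pm\rho\be_i$ available on an interval twice as long as $I$, for a fixed $\rho>0$. These $2d$ actions explore $\R^d$, so the step can be repeated. About $d\log_2(1/p)$ doublings undo the shrinking.

\section{Main Results}\label{sec:main}

Throughout this section we assume only Condition~\ref{it:half}, that $\E\norm{\bl}<\infty$, and that for some $b>0$,
\begin{equation}\label{eq:b}
\E|\ip{\bv}{\bl}|\ge b\qquad\text{for every unit vector }\bv.
\end{equation}
Conditions~\ref{it:var} and~\ref{it:tail} serve only to bound $b$ and $\norm{\bmean}$. Set
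\[
\lambda_1=\frac{2}{\cpd^2}\log\frac4{\epd},\quad
\lambda_2=\frac{16}{b^2},\quad
\rho=\frac b{12},\quad
\kappa=1+\frac{\norm{\bmean}}{\rho},\quad
L=\left\lceil\log_2\Big(2+\frac{4\norm{\bmean}}{\cpd\epd}\Big)\right\rceil.
\]

\subsection{Algorithm}

Let $p=2^{-L}$ and $n=dL$. The second stage moves through the intervals
\[
I_j=(2^{j-n-1},2^{j-n}]\quad(0\le j\le n),\qquad I_{n+1}=(0,1/2].
\]
Fix a direction $\ba_i^\pm$ of each vector $\bmean\pm\rho\be_i$.

\begin{algorithm}[ht]
\caption{BIC Exploration by Shrinking and Doubling}\label{alg}
\begin{algorithmic}[1]
\State Draw $U$ uniformly from $(0,1]$.
\For{$k=1,\dots,d$}
\State Choose a unit vector $\ba_k\perp\ba_1,\dots,\ba_{k-1}$ that is available on $(0,p^k]$.
\State Play $\ba_k$ on $(0,p^k]$ for $\lceil\lambda_1+\lambda_2\rceil$ rounds.
\EndFor
\For{$j=1,\dots,n+1$}
\State Let $\nu_j=\lambda_2$ if $j<n$, and $\nu_j=\lambda_2+\bar\lambda$ otherwise.
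\State Play each of the $2d$ actions $\ba_i^\pm$ on $I_j$ for $\lceil\kappa^2\nu_j/2\rceil$ rounds.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Propositions and Theorem}

The two loops of Algorithm~\ref{alg} are justified by the following two propositions. In both, $I$ and $J$ are disjoint intervals and $\gamma=|J|/|I|$.

\begin{proposition}[Proof in Appendix~\ref{app:initial}]\label{prop:initial}
If $I$ has $\lambda_1$-explored a subspace $S\ne\R^d$ and $\gamma\norm{\bmean}<\cpd\epd/4$, then some unit vector in $S^\perp$ is available on $J$.
\end{proposition}

\begin{proposition}[Proof in Appendix~\ref{app:growth}]\label{prop:growth}
If $I$ has $\lambda_2$-explored $\R^d$ and $\gamma\le2$, then for all $\norm{\bu}\le\rho$, every direction of $\bmean+\bu$ is available on $J$.
\end{proposition}

\begin{thm}[Proof in Appendix~\ref{app:main}]\label{thm:alg}
Algorithm~\ref{alg} is well defined and BIC, and it almost surely achieves $\bar\lambda$-spectral exploration. Its number of rounds is non-random and at most
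\begin{equation}\label{eq:count}
d\lceil\lambda_1+\lambda_2\rceil+d(dL+1)(\kappa^2\lambda_2+2)+2d\kappa^2\bar\lambda.
\end{equation}
\end{thm}

\section{Discussion}

Theorem~\ref{thm:main} can replace the initial phase in the combination with Thompson sampling described in \cite[Section 4]{ScS25}. As in that paper, the guarantee concerns samples. The tests are obtained by separation, and we make no claim about the cost of computing them.

The shape of the ball matters in two places. The best response to a nonzero vector orthogonal to $S$ is itself orthogonal to $S$, and the best responses to $\bmean\pm\rho\be_i$ span $\R^d$ robustly. The second property can fail for a polytope, where all these responses may be the same corner. This agrees with the exponential lower bound in \cite[Proposition 3.9]{Sel23}. We do not know whether the term $d^2\log(1/\epd)$ is necessary on the ball.

\appendix

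\section{Proofs of Lemmas~\ref{lem:pool} and~\ref{lem:ls}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
The set $C=\{\cP_S\E_I[f\bl]:f\text{ a test}\}$ is a nonempty convex subset of $S$. If $\by\notin C$, the separating hyperplane theorem gives a unit vector $\bv\in S$ with $\ip{\bv}{\bz}\le\ip{\bv}{\by}$ for all $\bz\in C$. (In finite dimension this does not require $C$ to be closed.) That contradicts the hypothesis, so some test $f$ has $\cP_S\E_I[f\bl]=\by$. Put $\bx=\E_I[f\bl]+\gamma\bmean$.

Draw a fresh uniform $\xi\in(0,1]$, and let $F=\{U\in J\}\cup\{U\in I,\ \xi\le f\}$. Since $U$ is independent of $\bl$,
\[
\E[\bl1_F]=|J|\,\bmean+|I|\,\E_I[f\bl]=|I|\,\bx.
\]
Recommend any given direction $\ba$ of $\bx$ on $F$, and a direction $\ba'$ of $\E[\bl1_{F^c}]$ on $F^c$. If $\ba\ne\ba'$, the agent learns exactly whether $F$ occurred, so the posterior mean is a nonnegative multiple of the recommendation. If $\ba=\ba'$, the posterior mean is $\E[\bl1_F]+\E[\bl1_{F^c}]$, again a nonnegative multiple of $\ba$. Thus the recommendation is BIC. This property depends only on its joint law with $\bl$, so it may be used in any subsequent round.
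\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ls}]
With $t_i,\ba_i$ as in Definition~\ref{def:words}, regard $\bM=\sum_i\ba_i^{\otimes2}$ as an invertible operator on $S$, and let $Y=\sum_i\ip{\bM^{-1}\bv}{\ba_i}\,r^{(t_i)}$. When $U\in I$,
\[
Y=\ip{\bv}{\bl}+\sum_i\ip{\bM^{-1}\bv}{\ba_i}\,w_{t_i}.
\]
The coefficients are non-random, so the last sum is a centered Gaussian independent of $(\bl,U)$. Its variance is $\ip{\bv}{\bM^{-1}\bv}\in(0,1/\lambda]$.
\end{proof}

\section{Proof of Proposition~\ref{prop:initial}}\label{app:initial}

\begin{proof}
Fix a unit vector $\bv\in S$ and write $X=\ip{\bv}{\bl}$. Take $Y$ from Lemma~\ref{lem:ls} and use the test $f=1\{Y\ge\cpd\}$. Then
\[
\E_I[fX]=\E[g(X)],\qquad\text{where }g(x)=x\Pr(x+\sigma Z\ge\cpd).
\]
We have $g(x)\ge0$ for $x\ge0$, and $g(x)\ge\cpd/2$ for $x\ge\cpd$. The bound $\sigma^2\le1/\lambda_1$ gives $\sigma\le\cpd$ and $e^{-\cpd^2/(2\sigma^2)}\le\epd/4$. So for $x<0$, the Gaussian tail bound yields
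\[
|g(x)|\le|x|\,e^{-x^2/(2\sigma^2)}\,e^{-\cpd^2/(2\sigma^2)}\le\sigma\cdot\frac{\epd}4\le\frac{\cpd\epd}4.
\]
Condition~\ref{it:half} now gives $\E_I[fX]\ge\cpd\epd/2-\cpd\epd/4>\gamma\norm{\bmean}$.

Hence Lemma~\ref{lem:pool} applies with $\by=-\gamma\cP_S\bmean$, and produces $\bx\in S^\perp$. Since $S^\perp\ne\{\mathbf0\}$, this $\bx$ has a direction in $S^\perp$, even if $\bx=\mathbf0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:growth}}\label{app:growth}

\begin{proof}
Fix a unit vector $\bv$ and write $X=\ip{\bv}{\bl}$. Take $Y$ from Lemma~\ref{lem:ls}, so that $\sigma\le b/4$, and use the test $f=1\{Y\ge0\}$. When $U\in I$, this test differs from $1\{X\ge0\}$ only if $|X|\le\sigma|Z|$. Therefore $fX\ge X_+-\sigma|Z|$, where $X_+=(X+|X|)/2$. By \eqref{eq:b},
\[
\E_I[fX]\ge\tfrac12\ip{\bv}{\bmean}+\tfrac12b-\sigma\ge\tfrac12\ip{\bv}{\bmean}+\tfrac14b.
\]
Since $(\gamma+\frac12)\norm{\bu}\le\frac52\rho<\frac14b$, Lemma~\ref{lem:pool} applies with $S=\R^d$ and $\by=\frac12\bmean+(\gamma+\frac12)\bu$. It produces $\bx=(\gamma+\frac12)(\bmean+\bu)$, which has the same directions as $\bmean+\bu$.
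\end{proof}

\section{Proofs of Theorems~\ref{thm:alg} and~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We check that each action is available when the algorithm asks for it, which also shows that every round is BIC.

Before step $k$ of the first loop, each of the orthonormal vectors $\ba_1,\dots,\ba_{k-1}$ has been played at least $\lambda_1$ times on $(0,p^{k-1}]$. Thus $I=(p^k,p^{k-1}]$ has $\lambda_1$-explored their span, which is $\{\mathbf0\}$ when $k=1$. For $J=(0,p^k]$ we have $\gamma=1/(2^L-1)$, so $\gamma\norm{\bmean}<\cpd\epd/4$ by the choice of $L$. Proposition~\ref{prop:initial} supplies $\ba_k$. After this loop, $I_0\subseteq(0,p^d]$ has $\lambda_2$-explored $\R^d$.

Before step $j$ of the second loop, suppose $I_{j-1}$ has $\lambda_2$-explored $\R^d$. The interval $I_j$ is disjoint from $I_{j-1}$ and at most twice as long. By Proposition~\ref{prop:growth}, every $\ba_i^\pm$ is available on $I_j$. Since $\norm{\bmean\pm\rho\be_i}\le\kappa\rho$,
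\[
\sum_{i,\pm}(\ba_i^\pm)^{\otimes2}
\succeq\frac1{\kappa^2\rho^2}\sum_{i,\pm}(\bmean\pm\rho\be_i)^{\otimes2}
=\frac{2d\,\bmean^{\otimes2}+2\rho^2\,\Id}{\kappa^2\rho^2}
\succeq\frac2{\kappa^2}\,\Id.
\]
So after step $j$, the interval $I_j$ has $\nu_j$-explored $\R^d$. As $\nu_j\ge\lambda_2$, the induction continues.

At the end, both $I_n=(1/2,1]$ and $I_{n+1}=(0,1/2]$ have $\bar\lambda$-explored $\R^d$, and $U$ lies in one of them. This is $\bar\lambda$-spectral exploration. Step $j$ takes at most $d(\kappa^2\nu_j+2)$ rounds, and summing gives \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\ip{\bv}{\bl}$ for a unit vector $\bv$. Condition~\ref{it:tail} gives $\E[X^4]\le\int_0^\infty8t^3e^{-t^2/K^2}\,dt=4K^4$. Hence $\E|X|\le\sqrt2K$, and so $\norm{\bmean}\le\sqrt2K$. By Condition~\ref{it:var} and H\"older's inequality,
\[
\cvar\le\E[X^2]\le(\E|X|)^{2/3}(4K^4)^{1/3}.
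\]
Thus \eqref{eq:b} holds with $b=\cvar^{3/2}/(2K^2)$, which is at most $\sqrt2K$. It follows that
\[
\kappa^2=O(K^6/\cvar^3),\qquad
\lambda_2=O(K^4/\cvar^3),\qquad
L=O\Big(\log\Big(2+\frac K{\cpd\epd}\Big)\Big).
\]
Substituting into \eqref{eq:count} gives \eqref{eq:main}. The last assertion follows because $\epd\le1/2$ implies $L=O((1+K/\cpd)\log(1/\epd))$.
\end{proof}

\section{Discussion on the Form of the Bound}\label{app:form}

This appendix is not needed for the proof. It shows that polynomial dependence on $1/(\cvar+\cpd)$ alone is impossible, using a variant of an example in \cite[Appendix B]{ScS25}.

Let $d=2$ and $0<\delta<1/2$. On an event $B$ of probability $1-\delta$ let $\bl=\be_1$, and otherwise let $\bl$ be uniform on the unit circle. Assumption~\ref{assum} holds with $\cpd=1/2$, $\epd=\delta/3$, $\cvar=\delta/2$ and $K=2$. Read literally, $\bar\lambda(d/(\cvar+\cpd))^{O(1)}\log(1/\epd)$ would be $O(\bar\lambda\log(1/\delta))$.

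However, any BIC recommendation $\bA=(A_1,A_2)$ satisfies
\[
0\le\E\ip{\bl}{\bA-\be_1}\le-\E[(1-A_1)1_B]+2\delta.
\]
Since $A_2^2\le\min\{1,2(1-A_1)\}$, this gives $\E[A_2^2]\le5\delta$ in every round. Almost sure $\bar\lambda$-spectral exploration therefore takes at least $\bar\lambda/(5\delta)=\bar\lambda/(10\cvar)$ rounds.

\end{document}
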